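\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\inn}[1]{\langle#1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\exc}{ex}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\title{The mirror symmetry of K3 complete intersections}
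\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study K3 surfaces defined in a toric variety by several equations. In every codimension we prove that the mirror construction of Batyrev and Borisov agrees with Dolgachev's construction for lattice polarized K3 surfaces, and we determine the lattices. In codimension at most two we deduce the same for all K3 surfaces with transposed exponent matrices. This extends the known comparison for Berglund--H\"ubsch hypersurfaces, and the proof uses no classification.
\end{abstract}

\maketitle

\section{Introduction}

Berglund and H\"ubsch proposed that the mirror of a Calabi--Yau hypersurface is found by transposing the matrix of exponents of its equation \cite{BHu}. With the dual group of \cite{BHe,Kr}, the rule takes a pair $(W,G)$ to a pair $(W^T,G^T)$, and Chiodo and Ruan showed that it exchanges Hodge numbers as it should \cite{CR}. We call it BHCR mirror symmetry. For K3 surfaces Hodge numbers carry no information, and the natural test is agreement with the mirror symmetry of lattice polarized K3 surfaces \cite{Dol}, or LPK3 mirror symmetry.

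Agreement is known for $W=x_1^n+f(x_2,x_3,x_4)$, where the polarization is the invariant lattice $S(\sigma_n)$ of the automorphism $\sigma_n:x_1\mapsto\zeta_nx_1$. It was proved by Artebani, Boissi\`ere and Sarti for $n=2$ \cite{ABS}, by Comparin, Lyons, Priddis and Suggs for odd primes \cite{CLPS}, and in \cite{CP,BCP} for the remaining $n$. These proofs go through the surfaces one at a time; see \cite{CKV} for another proof when $n$ is prime. For other $W$, invariant lattices of diagonal symmetries need not give mirror pairs \cite{BCDP}. For Batyrev's toric hypersurfaces \cite{Bat}, Rohsiepe established LPK3 mirror symmetry by a computer calculation over all three-dimensional reflexive polytopes \cite{Ro}, in response to \cite[Conjecture 8.6]{Dol}.

All of these results concern one equation. Transposition also makes sense for systems of equations. It then includes the duality of nef partitions \cite{Bor,BB} and the duality of good pairs of Artebani, Comparin and Guilbot \cite{ACG1,ACG2}, who compare it with LPK3 mirror symmetry in examples of codimension two \cite[Example 3.24]{ACG2}. In this paper we prove the comparison for systems.

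Let $M$ and $N$ be dual lattices of rank $r+2$. A \emph{transposed pair of codimension $r$} consists of finite sets $A=A_1\sqcup\dots\sqcup A_r\subset M\setminus\{0\}$ and $B=B_1\sqcup\dots\sqcup B_r\subset N\setminus\{0\}$, with nonempty parts, such that
\begin{itemize}
\item[(i)] $A$ and $B$ positively span $M_\R$ and $N_\R$;
\item[(ii)] $e(a,b):=\inn{a,b}+\delta_{ij}\geq0$ for $a\in A_i$ and $b\in B_j$;
\item[(iii)] there is no proper nonempty $I\subset\{1,\dots,r\}$ with $\inn{A_i,B_j}=0$ for all $i\in I$, $j\notin I$.
\end{itemize}
Condition (iii) is the usual irreducibility condition, which excludes products. The pair defines two systems of equations, in the tori $\TT_N=N\otimes\C^*$ and $\TT_M=M\otimes\C^*$:
\begin{equation}\label{systems}
c_{0,i}=\sum_{a\in A_i}c_ax^a\quad(1\le i\le r),\qquad\qquad
c'_{0,j}=\sum_{b\in B_j}c'_by^b\quad(1\le j\le r).
\end{equation}
In homogeneous coordinates their exponent matrices are $(e(a,b))$ and its transpose, and the lattices record the diagonal groups. We say that a K3 surface \emph{comes from $A$} if it is birational to a generically reduced component of the first system for some coefficients, which may vanish; similarly for $B$. The pair is \emph{nef} if the sets $A_i\cup\{0\}$ and $B_j\cup\{0\}$ are the lattice points of dual nef partitions. For a nef pair, \eqref{systems} gives the two Batyrev--Borisov families of K3 surfaces. Our main results are the following.

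\begin{thm}\label{thm1}
Let $X$ and $X^T$ be very general members of the two families of a nef pair of any codimension. Let $L\subset H^2(X,\Z)$ and $L^T\subset H^2(X^T,\Z)$ be the smallest primitive sublattices containing the restrictions of the toric divisors. Then the transcendental lattices are
\[
T_X\cong U\oplus L^T,\qquad T_{X^T}\cong U\oplus L .
\]
Thus the Picard lattice of each surface is the mirror lattice of the toric lattice of the other.
\end{thm}

\begin{thm}\label{thm2}
Let $(A,B)$ be a transposed pair of codimension $r$. If $r\geq3$, assume that it is contained, part by part, in a nef pair. Then there is a lattice $K$ such that every K3 surface coming from $A$ is $K$-polarizable and every K3 surface coming from $B$ is $K^\vee$-polarizable. In other words, these surfaces belong to LPK3 mirror families.
\end{thm}

Theorem \ref{main} gives an explicit range of lattices $K$. Every BHCR pair of K3 surfaces is an instance of $r=1$, so Theorem \ref{thm2} contains \cite[Theorem 1.1]{CLPS}. In Proposition \ref{cyclic} we show that one may take $K=S(\sigma_n)$ and $K^\vee=S(\sigma_n^T)$ when $W=x_1^n+f$, which recovers the precise form of the results of \cite{ABS,CLPS,CP,BCP}. Such invariant lattices already fail to be mirror for two equations (Example \ref{ex_fail}). For $r=1$, Theorem \ref{thm1} is Rohsiepe's result, and Theorem \ref{thm2} can be deduced from it. What is new is the case $r\geq2$, and a proof that treats all cases at once. We do not know whether the assumption for $r\geq 3$ in Theorem \ref{thm2} can be dropped; it is not automatic (Example \ref{ex_r3}).

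Our strategy is to embed one torus bundle in both $X$ and $X^T$. A count of nodes shows that the bundle carries a unimodular lattice of rank $20$, which gives an isometry between summands of the two cohomology lattices. This isometry exchanges toric divisors with monodromy, and the differential equations of the periods then determine the Picard lattices.

Several of the ingredients are borrowed. The degeneration is that of Gross \cite{Gr}. The base of the bundle and its monodromy are due to Gross and to Haase and Zharkov \cite{HZ}. The description of LPK3 mirror symmetry by torus fibrations goes back to \cite{GW}, and cycles like ours are used to compute periods and Picard lattices in \cite{RS}. The recursion in Lemma \ref{periods} is standard for hypergeometric systems; compare \cite{HLY}. Placing a BHCR pair inside a Batyrev pair is an idea found in \cite{MU}, and the case $r=1$ of Lemma \ref{extend} is due to Skarke \cite{Sk}.

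Section \ref{background} collects facts on nef pairs and their K3 surfaces. Section \ref{mirror} recalls the two kinds of mirror symmetry and reduces both theorems to a more precise statement, which is proved in Sections \ref{bundles} and \ref{sec_periods}. Section \ref{examples} treats the polynomials $x_1^n+f$ and some examples.

\section{Background Material}\label{background}

\subsection{Transposed pairs and nef partitions}

For a transposed pair, put
\[
\psi_j(m)=\max_{b\in B_j\cup\{0\}}\bigl(-\inn{m,b}\bigr),\qquad \psi=\psi_1+\dots+\psi_r .
\]
These functions are convex and take integer values on $M$, and $\psi(m)>0$ for $m\neq0$. Condition (ii) says that $\psi_j=\delta_{ij}$ on $A_i$. We may therefore enlarge $A$ to the finite set $\{m\in M:\psi(m)=1\}$, and then enlarge $B$ in the same way. The resulting pair admits no further enlargement, and we call it \emph{maximal}.

Since $\psi=1$ on $A$, the set $A$ lies on the boundary of $\conv(A)$. We fix a projective simplicial fan $\Sigma_A$ that refines the face fan of $\conv(A)$ and whose ray generators are exactly the elements of $A$. We identify each cone with its set of generators. On the toric variety $\PP_A$ we have prime divisors $D_a$, orbits $O_\alpha$ with closures $V(\alpha)$, affine charts $U_\alpha$, and the divisors $H_j^T=\sum_{a\in A_j}D_a$. We define $\Sigma_B$, $\PP_B$ and $H_i=\sum_{b\in B_i}D_b$ likewise.

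By the definition of a nef partition, a pair is nef exactly when it is maximal and the $H_j^T$ are nef and Cartier. By \cite{Bor} the $H_i$ are then nef and Cartier as well. The polytope of $H_i$ is $\Delta_i=\conv(A_i\cup\{0\})$, and $\sum_i\Delta_i$ is reflexive.

The elements $b\in B_j\cup\{0\}$ give the sections $\prod_ay_a^{e(a,b)}$ of $H_j^T$, where $e(a,0)=\delta_{ij}$ for $a\in A_i$. For $m=\sum\nu_aa$ we have
\begin{equation}\label{psi}
\psi_j(m)=\sum_{a\in A_j}\nu_a-\min_{b\in B_j\cup\{0\}}\sum_a\nu_a\,e(a,b).
\end{equation}

\begin{lem}\label{extend}
For a maximal pair, every cone of $\Sigma_A$ with at most three generators is unimodular. If $r\leq2$, the pair is nef.
\end{lem}

\begin{proof}
By maximality, a nonzero lattice point of a cone has $\psi\geq2$ unless it is a generator. Suppose that $\alpha$ is a nonzero cone and that $m=\sum_{a\in\alpha}\nu_aa$ is a lattice point with all $0<\nu_a<1$. Put $m'=\sum_{a\in\alpha}a-m$ and $s_j=\sum_{a\in\alpha\cap A_j}\nu_a$. Then $\psi_j(m)\leq s_j$ and $\psi_j(m')\leq|\alpha\cap A_j|-s_j$, so
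\[
4\leq\psi(m)+\psi(m')\leq|\alpha| .
\]
This proves the first claim. If $r\leq2$, then $|\alpha|\leq4$, so equality holds and every $s_j$ is an integer. Hence the $H_j^T$ are Cartier. Their sum is anticanonical, and it is nef because $\Sigma_A$ refines the face fan. This settles $r=1$.

Let $r=2$, and suppose that $H_1^T\cdot C<0$ for a curve $C=V(\{a_1,a_2,a_3\})$. Then every monomial section of $H_1^T$ involves one of $y_{a_1},y_{a_2},y_{a_3}$. By \eqref{psi} and the inequality $\psi(a_1+a_2+a_3)\geq2$, one of these monomials has degree exactly one in the three variables; say it involves $y_{a_1}$. The other toric divisors meet $C$ nonnegatively, so $D_{a_1}\cdot C\leq H_1^T\cdot C\leq-1$. Similarly, $\psi(a_1+a_3)\geq2$ gives a monomial involving neither $y_{a_1}$ nor $y_{a_3}$, whence $D_{a_2}\cdot C<0$. In the same way $D_{a_3}\cdot C<0$.

Let $k\leq k'$ be the multiplicities of the two maximal cones containing $\{a_1,a_2,a_3\}$. The anticanonical degree of $C$ is
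\[
\frac1k+\frac1{k'}+(D_{a_1}+D_{a_2}+D_{a_3})\cdot C .
\]
If $k\geq2$ this is negative. If $k=1$, the linear relation among the five generators shows that $D_{a_l}\cdot C\in\frac1{k'}\Z$, so the degree is at most $1+\frac1{k'}-1-\frac2{k'}<0$. Both cases are impossible. So $H_1^T$ is nef, and so is $H_2^T$.
\end{proof}

From here to the end of Section \ref{sec_periods}, the pair is nef unless we say otherwise. A cone $\beta$ of $\Sigma_B$ is \emph{transversal} if it meets every $B_j$. Its \emph{excess} is $\exc\beta=|\beta|-r\in\{0,1,2\}$. We use the same terms for $\Sigma_A$.

Transversal cones of excess at most one are unimodular. Indeed, if $\sum_{b\in\beta}\nu_bb$ is a lattice point with $0\leq\nu_b<1$, then the coefficients in each part have integral sum, because the $H_i$ are Cartier. So at most two coefficients are nonzero, and Lemma \ref{extend} applies.

\subsection{K3 surfaces}\label{sec_K3}

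For $c\in(\C^*)^A$ regard $F_i=1-\sum_{a\in A_i}c_ax^a$ as a section of $H_i$, and let $X_c\subset\PP_B$ be the common zero scheme. Let
\[
\hat A=\{(a,\mathbf e_i):a\in A_i\cup\{0\},\ 1\le i\le r\}\subset M\oplus\Z^r .
\]
We call $c$ \emph{nondegenerate} if the principal $\hat A$-determinant \cite[Chapter 10]{GKZ} of $\sum p_iF_i$ is nonzero. This means that no restriction of $\sum p_iF_i$ to a face of $\conv(\hat A)$ has a singular zero in the torus. Then the $F_i$ cut out every orbit of $\PP_B$ transversally. So $X_c$ meets only orbits of codimension at most two, where $\PP_B$ is smooth, and $X_c$ is a smooth surface. It has the nowhere vanishing form
\[
\Omega_c=\Res\frac{d\log x_1\wedge\dots\wedge d\log x_{r+2}}{F_1\cdots F_r}.
\]

The surface $X_c$ is a K3 surface. To see this, put $\Delta_I=\sum_{i\in I}\Delta_i$. The cohomology of $\mathcal O(-\sum_{i\in I}H_i)$ lies in degree $\dim\Delta_I$ and has a basis indexed by the lattice points in the relative interior of $\Delta_I$ \cite[Theorem 9.2.7]{CLS}. Such a point is interior to $\sum_i\Delta_i$, so it is $0$. In that case each $b\in B_j$ with $j\notin I$, being nonnegative on $\Delta_I$, vanishes on it. By (iii), only the two ends of the Koszul complex have cohomology, so $h^0(\mathcal O_{X_c})=1$ and $h^1(\mathcal O_{X_c})=0$. The same calculation at $c=0$ shows that
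\[
X_0=\bigcup_{\beta\text{ transversal}}V(\beta)
\]
is connected.

We will need a large set of nondegenerate $c$. Let $\mathcal K\subset\R^A$ be the open cone of strictly convex piecewise linear functions on $\Sigma_A$, and fix $h\in\mathcal K$. The indicator function of each $A_j$ lies in the closure of $\mathcal K$. Every element of $\mathcal K$, extended by zero at the points $(0,\mathbf e_i)$, induces the same triangulation of $\hat A$: a maximal simplex consists of these $r$ points and the lifts of the generators of a maximal cone of $\Sigma_A$. The Newton polytope of the principal determinant is the secondary polytope \cite[Chapter 10, Theorem 1.4]{GKZ}. Hence, for large $\rho$, one of its monomials dominates on
\[
\cU=\{c\in(\C^*)^A:-\log|c|\in\rho h+\mathcal K\},
\]
and all $c\in\cU$ are nondegenerate. We have $\pi_1(\cU)=\Z^A$. Moreover, $\cU$ is preserved when all $c_a$ with $a\in A_i$ are multiplied by one number $t_i$ with $0<|t_i|\leq1$.

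\subsection{Lattices}

We write $U$ for the even unimodular lattice of signature $(1,1)$, and we identify $H_2$ with $H^2$ on a K3 surface. For a member $X$ of the family, let $L\subset H^2(X,\Z)$ be the primitive closure of the span of the classes $D_b|_X$. Let $P$ be the lattice of classes that are orthogonal to $\Omega_c$ for all nearby $c$. Then $L\subset P$, both are invariant under monodromy, and $P$ is the Picard lattice of a very general member. Exchanging $A$ and $B$ gives $X^T\subset\PP_A$ and $L^T\subset P^T$.

\begin{lem}\label{special}
The lattice $P$ embeds primitively in the Picard lattice of every K3 surface $Y$ coming from $A$.
\end{lem}

\begin{proof}
Let $Z$ be the component of \eqref{systems} that is birational to $Y$. Deform the coefficients over a disc so that they are nondegenerate away from the centre. The family is smooth over the disc at a general point of $Z$, and remains so after base change. By \cite{Ku,PP}, after a base change the family of K3 surfaces has a model with smooth total space whose central fibre is either a K3 surface or a union of birationally ruled surfaces. A divisor that is exceptional over a smooth threefold is birationally ruled, and $Z$ is not. So $Z$ appears in the central fibre, which must be $Y$. Parallel transport now identifies $H^2(X,\Z)$ with $H^2(Y,\Z)$, and $P$ remains orthogonal to the holomorphic form by continuity.
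\end{proof}

\section{Mirror Symmetry}\label{mirror}

\subsection{LPK3 mirror symmetry}

We use the conventions of \cite{CLPS}. A K3 surface is \emph{$K$-polarizable} if the lattice $K$, of signature $(1,\rk K-1)$, embeds primitively in its Picard lattice. If the orthogonal complement of $K$ in the K3 lattice has the form $U\oplus K^\vee$, then $K^\vee$ is the \emph{mirror lattice} of $K$. The $K$-polarizable and the $K^\vee$-polarizable surfaces form \emph{LPK3 mirror families}. Note that $\rk K+\rk K^\vee=20$.

\subsection{BHCR mirror symmetry}\label{sec_BHCR}

Let $W=\sum_{i=1}^4\prod_jx_j^{a_{ij}}$ be a nondegenerate invertible polynomial with exponent matrix $\mathbf A=(a_{ij})$. Put $\one=(1,1,1,1)$, and let $q=\mathbf A^{-1}\one$ be the vector of weights. Assume that $\one\cdot q=1$, and let $G$ be a diagonal group with $J_W\subset G\subset\SL_W$. The K3 surface $X_{W,G}$ is the minimal resolution of $Y_W/G$, where $Y_W=\{W=0\}$ in weighted projective space.

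Let $\bar M\subset\Z^4$ be the lattice of exponents of $G$-invariant Laurent monomials. Its dual is $\bar N=\{v\in\Q^4:v\bmod\Z^4\in G\}$. Since $\one\in\bar M$ and $q\in\bar N$, the lattices $M=\bar M\cap q^\perp$ and $N=\bar N\cap\one^\perp$ are dual. The vectors
\[
a_i=(a_{i1},\dots,a_{i4})-\one\in M,\qquad b_j=\mathbf e_j-q\in N
\]
satisfy $e(a_i,b_j)=a_{ij}$. They span positively because the weights of $W$ and $W^T$ are positive. So they form a transposed pair $(A,B)$ of codimension one, and $X_{W,G}$ comes from $A$, with $c_{0,1}=0$.

By the definition of $G^T$, the map $v\mapsto\mathbf Av$ identifies $\bar N$ with the lattice of exponents of $G^T$-invariant Laurent monomials. It sends $b_j$ to the $j$-th column of $\mathbf A$ minus $\one$. Hence $(W^T,G^T)$ gives the pair $(B,A)$, and $X_{W^T,G^T}$ comes from $B$.

\subsection{Main Theorem}

\begin{thm}\label{main}
For every nef pair there are orthogonal decompositions $H^2(X,\Z)=U\oplus\Lambda$ and $H^2(X^T,\Z)=U\oplus\Lambda^T$, with $P\subset\Lambda$ and $P^T\subset\Lambda^T$, and an isometry $\mu:\Lambda\to\Lambda^T$ such that
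\[
\mu(P)=(L^T)^\perp,\qquad \mu(L)=(P^T)^\perp\qquad\text{in }\Lambda^T .
\]
Moreover, the set of periods of the surfaces $X_c$ contains a nonempty open subset of the period domain of $P$-polarized K3 surfaces, and likewise for the transposed family.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The orthogonal complement of $P$ in $H^2(X,\Z)$ is $U\oplus\mu^{-1}(L^T)$, and that of $P^T$ is $U\oplus\mu(L)$. This is Theorem \ref{thm1}.

For Theorem \ref{thm2}, enlarge the pair to a nef pair, using Lemma \ref{extend} if $r\leq2$. Let $K$ be \emph{any} primitive sublattice with $L\subset K\subset P$. It is hyperbolic, since $L$ contains an ample class. Its mirror lattice is $K^\vee=\mu(K)^\perp$, which is primitive and satisfies $L^T\subset K^\vee\subset P^T$. Now apply Lemma \ref{special} on both sides.
\end{proof}

\section{Torus Bundles}\label{bundles}

\subsection{The base}

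For transversal cones $\alpha\in\Sigma_A$ and $\beta\in\Sigma_B$, write $\alpha\perp\beta$ if $e(a,b)=0$ for all $a\in\alpha$ and $b\in\beta$. Let $\mathcal P$ be the set of such pairs, ordered by inclusion.

Let $\Xi$ be the nonnegative part of $X_0$. It has a polygon, a side or a corner for each transversal cone $\beta$ of excess $0$, $1$ or $2$. Each side lies on two polygons, and three or four polygons form a cycle around each corner. So $\Xi$ is a closed connected surface. Given $0<\varepsilon<1$, we identify the open stratum of $\Xi$ belonging to $\beta$ with $N_\R/\R\beta$ by $u=\log|x|/\log\varepsilon$.

Let $A_i(\beta)$ be the set of $a\in A_i$ with $e(a,b)=0$ for all $b\in\beta$. It consists of the lattice points of the polytope of $H_i|_{V(\beta)}$, so it is nonempty. For $(\alpha,\beta)\in\mathcal P$, let $C(\alpha,\beta)\subset N_\R/\R\beta$ be the set of $u$ such that, for each $i$, the minimum of $\inn{a,u}+h(a)$ over $A_i(\beta)$ is attained exactly on $\alpha\cap A_i$.

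\begin{lem}\label{cells}
The sets $C(\alpha,\beta)$ form a regular cell decomposition of $\Xi$ whose face poset is opposite to $\mathcal P$, and $\dim C(\alpha,\beta)=2-\exc\alpha-\exc\beta$.
\end{lem}

\begin{proof}
Choose $b_j\in\beta\cap B_j$ for each $j$. Then $\inn{a,\sum b_j}=\sum e(a,b_j)-1\geq-1$ for $a\in A$. Letting the choice vary, we see that $A(\beta)=\bigcup A_i(\beta)$ is the set of lattice points of a face of $\conv(A)$. A subset $\alpha\subset A(\beta)$ is therefore a cone of $\Sigma_A$ if and only if some function $\inn{\cdot,u}+h$ vanishes on $\alpha$ and is positive on the rest of $A(\beta)$.

Adding a multiple of $b_j$ to $u$ shifts this function by a constant on $A_j(\beta)$ and does not change it on the other parts. So we can make all $r$ minima zero. It follows that the sets of minimizers that occur are exactly the transversal cones $\alpha\perp\beta$. Thus the $C(\alpha,\beta)$ are nonempty relatively open convex polyhedra that partition the stratum. Their dimension is as stated because $\alpha$ is linearly independent.

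As $u$ approaches the stratum of a cone $\beta'\supset\beta$, the terms of $A_i(\beta)\setminus A_i(\beta')$ tend to infinity relative to those of $A_i(\beta')$. So the closure of $C(\alpha,\beta)$ meets that stratum in the closure of $C(\alpha,\beta')$ if $\alpha\perp\beta'$, and misses it otherwise. This gives the face relations. Each polygon is cut into convex regions by finitely many segments, rays and lines, whose unbounded ends reach interior points of the sides. Hence the closed cells are points, arcs and discs.
\end{proof}

The poset $\mathcal P$ is symmetric in $A$ and $B$, so we may identify $\Xi$ with the corresponding surface for $X^T$. Let $R$ be the complement in $\Xi$ of small open discs around the $0$-cells. It retracts onto the dual graph $\Gamma$, whose vertices are the pairs $(\alpha,\beta)\in\mathcal P$ with $\exc\alpha=\exc\beta=0$. Along an \emph{$A$-edge} of $\Gamma$ one element of $\alpha$ changes, and along a \emph{$B$-edge} one element of $\beta$ changes.

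At a vertex, the matrix of pairings between $\alpha$ and $\beta$ is minus the identity. Hence
\[
\cN_{\alpha,\beta}:=\alpha^\perp\cong N/\Z\beta\qquad\text{and}\qquad\cM_{\alpha,\beta}:=\beta^\perp\cong M/\Z\alpha
\]
are dual lattices of rank two, where $\alpha^\perp\subset N$ and $\beta^\perp\subset M$ are the annihilators. Along each edge one of the two descriptions is constant. This defines dual local systems $\cN$ and $\cM$ on $R$, and torus bundles
\[
E=\cN\otimes S^1,\qquad E^T=\cM\otimes S^1 .
\]
For $\theta\in(S^1)^A$ we define in the same way a bundle $E_\theta$ with fibres
\[
T_\alpha(\theta)=\{x\in N\otimes S^1:\theta_ax^a=1\text{ for }a\in\alpha\}\cong(N/\Z\beta)\otimes S^1 ,
\]
so that $E_1=E$. A $0$-cell $C(\alpha,\beta)$ is called a \emph{node} if $|\alpha\cap A_i|=|\beta\cap B_i|=2$ for some $i$.

\begin{lem}\label{nodes}
The monodromy of $\cN$ around a node is conjugate in $\mathrm{GL}_2(\Z)$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It is trivial around the other $0$-cells. There are $24$ nodes.
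\end{lem}

\begin{proof}
If $\alpha$ or $\beta$ has excess $0$, then $\cN$ is constant around $C(\alpha,\beta)$. Otherwise $\alpha=\alpha_0\cup\alpha_1$ and $\beta=\beta_0\cup\beta_1$ are unions of two cones of excess $0$. Let $a\in A_i$ be the element of $\alpha_1\setminus\alpha_0$, and let $b$ and $b'$ be the elements of $B_i$ in $\beta_0$ and $\beta_1$. Transport $v\in\alpha_0^\perp$ to $\alpha_1^\perp$ modulo $\beta_0$, and back modulo $\beta_1$. The result is
\[
v+\inn{a,v}(b-b').
\]
We have $b\neq b'$ exactly at a node. In that case $b-b'$ is a primitive vector killed by $a$, and $a$ is primitive on $\alpha_0^\perp$, because $\alpha$ and $\beta$ are unimodular.

Let $\beta$ have excess $1$ and $|\beta\cap B_i|=2$. Then $A_i(\beta)$ is the set of lattice points of a segment of length $H_i\cdot V(\beta)$, and the side of $\Xi$ belonging to $\beta$ contains this many nodes. On the other hand, $c(X)=\prod(1+D_b)/\prod(1+H_i)$ gives
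\[
24=c_2(X)=\sum_i\ \sum_{\{b,b'\}\subset B_i}D_bD_{b'}H_1\cdots H_r ,
\]
where $b\neq b'$. Expand $H_j$ for $j\neq i$. The right side becomes the sum of the numbers $H_i\cdot V(\beta)$ above.
\end{proof}

\subsection{The embedding}

\begin{prop}\label{embed}
Put $c_a=t\varepsilon^{h(a)}\theta_a$. If $\varepsilon>0$ is small and $t>0$ is small in terms of $\varepsilon$, then $c\in\cU$, and there are embeddings $\iota_\theta:E_\theta\to X_c$, continuous in $\theta\in(S^1)^A$, with the following properties.
\begin{itemize}
\item[(a)] The part of $E_\theta$ over the polygon of $\beta$ maps into $U_\beta$. Where a $B$-edge with first entry $\alpha$ crosses a side, the fibre maps into $\TT_N$ by a map homotopic to the inclusion of $T_\alpha(\theta)$.
\item[(b)] The map $\iota_1$ carries fibrewise inversion to complex conjugation.
\item[(c)] For $\theta=1$, the positive real locus of $X_c$ meets the image of some fibre transversally in a single point.
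\end{itemize}
\end{prop}

\begin{proof}
Let $\beta$ be transversal of excess at most one. Choose $m_j\in M$ equal to $1$ on $\beta\cap B_j$ and to $0$ on the rest of $\beta$. On $U_\beta$ the equations of $X_c$ are
\[
x^{m_j}=tg_j,\qquad g_j=\sum_{a\in A_j}\varepsilon^{h(a)}\theta_ax^{a+m_j}.
\]
The functions $g_j$ are regular, and the terms that survive on $O_\beta$ are those with $a\in A_j(\beta)$.

If $\exc\beta=0$, then $U_\beta=\C^r\times O_\beta$, with coordinates $\xi_j=x^{m_j}$ on $\C^r$. Over any compact subset of $O_\beta$, and for small $t$, the equations have a unique solution with $\xi$ small. So $X_c$ contains a graph over that subset.

If $\exc\beta=1$ and $|\beta\cap B_i|=2$, then $U_\beta=\C^{r+1}\times\C^*$ has monomial coordinates $v,v',(\xi_j)_{j\neq i},z$ in which the equations read
\[
vv'=tg_i,\qquad \xi_j=tg_j\quad(j\neq i).
\]
The two adjacent two-dimensional orbits of $X_0$ have coordinates $(v,z)$ and $(v',z)$. For each $1$-cell $C(\alpha,\beta)$ on this side, choose a closed interval in it, and let $\mathbb A\subset O_\beta$ be the annulus above the interval. For small $\varepsilon$, each $g_j$ is dominated on $\mathbb A$ by its term indexed by $\alpha\cap A_j$. For small $\eta$, this remains true on
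\[
\{|v|\leq\eta,\ |v'|\leq\eta,\ |\xi_j|\leq\eta,\ z\in\mathbb A\}.
\]
Call the part of $X_c$ in this set a \emph{band}.

Deform each $g_j$ linearly to its dominant term. The $g_j$ stay nonzero, and their logarithmic derivatives with respect to $\log v$, $\log v'$ and the $\log\xi_l$ are $O(\eta)$. So for small $\eta$ and $t$, all the intermediate surfaces are smooth, lie in $\TT_N$, and are transverse to the boundary. Their ends $|v|=\eta$ and $|v'|=\eta$ project isomorphically onto $\{|v|=\eta\}\times\mathbb A$ and $\{|v'|=\eta\}\times\mathbb A$ in the two adjacent orbits. By Ehresmann's theorem the band is isotopic in $\TT_N$, compatibly with these projections, to a piece of $\{c_ax^a=1\text{ for }a\in\alpha\}$. That piece is the product of a quadrilateral with $T_\alpha(\theta)$.

In the open polygon of a cone $\beta$ of excess $0$, the sets $\{|v|\leq\eta,\ z\in\mathbb A\}$ lie over half-strips, which are disjoint for small $\eta$. Choose a closed disc in the open polygon that meets each half-strip exactly in its end. Take the graph over the preimage of this disc in $O_\beta$; it is the product of the disc with $(N/\Z\beta)\otimes S^1$.

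As $t\to0$, the graphs and bands converge to compact subsets of $X_0$ that meet only along the ends. So for small $t$ they too meet only along the ends. They are glued there by the projections $T_\alpha(\theta)\to(N/\Z\beta)\otimes S^1$, which are the transition maps of $E_\theta$. The discs and strips form a subsurface of $\Xi$ that contains $R$ up to isotopy. This gives $\iota_\theta$ and (a).

The construction is uniform over the compact set of all $\theta$, and the isotopies can be chosen to commute with conjugation. This gives continuity and (b).

For (c), take a fibre in one of the graphs. Its projection to $O_\beta$ contains one positive point. The point of the graph above it is real by uniqueness, and it is positive because each $g_j$ is positive there. The intersection is transverse because the projection is a local isomorphism defined over $\R$.
\end{proof}

\subsection{The isometry}

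From now on $X$ is the member with $\theta=1$, and $X^T$ is chosen in the same way. The positive real locus of $X$ is compact, because $c_ax^a\leq1$ on it for all $a\in A$. It is oriented by $\Omega_c$. Let $\sss$ be its class, and let $\ff$ be the class of a fibre of $E$, oriented so that $\sss\cdot\ff=1$. As $\ff^2=0$, these classes span a copy of $U$. Define
\[
\Lambda=\inn{\sss,\ff}^\perp\cong\ff^\perp/\Z\ff .
\]
This lattice is unimodular of signature $(2,18)$. It contains $L$, since $\sss$ and $\ff$ are represented in $\TT_N$.

\begin{prop}\label{onto}
Orient $E$ by $\iota_1$. Then $\iota_1$ identifies the quotient of $H_2(E,\Z)$ by the radical of its intersection form with $\ff^\perp/\Z\ff$.
\end{prop}

\begin{proof}
By Lemma \ref{nodes} we can extend $E$ to a closed connected oriented $4$-manifold $\bar E$ over $\Xi$, with a section. We glue in a neighbourhood of a nodal elliptic curve, with either orientation, at each node, and a trivial bundle at the other $0$-cells. Then $\chi(\bar E)=24$, so $b_2(\bar E)\geq22$.

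The group $H_2(\bar E,E)$ is a sum of copies of $\Z$, one for each added fibre, and the map from $H_2(\bar E)$ to each copy is intersection with the fibre class. So the image of $H_2(E)$ in $H_2(\bar E)$ is the orthogonal complement of the fibre class. Because there is a section, this complement is unimodular of rank $b_2(\bar E)-2$ modulo torsion and the fibre class.

Therefore $H_2(E)$ is the sum of its radical and a unimodular lattice of rank at least $20$. The map $H_2(E)\to\ff^\perp/\Z\ff$ preserves intersection numbers, and its target has rank $20$. So it is an isomorphism on the unimodular summand and zero on the radical.
\end{proof}

Since $\ff\neq-\ff$, the local system $\cN$ is orientable. An integral area form $\omega$ identifies $\cN$ with its dual $\cM$, hence $E$ with $E^T$. Applying Proposition \ref{onto} on both sides, we obtain an isomorphism
\[
\mu:\Lambda\to\Lambda^T
\]
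that preserves the forms up to a global sign. Both lattices have signature $(2,18)$, so $\mu$ is an isometry.

For $d\in\Z^A$, let $\mathsf m_d$ be the monodromy on $H^2(X,\Z)$ of the loop $\theta_a=\exp(2\pi i\,d_a\tau)$, $0\leq\tau\leq1$. Put
\[
\lambda_d=\mu^{-1}\Bigl(\sum_ad_aD_a|_{X^T}\Bigr)\in\Lambda .
\]

\begin{prop}\label{monodromy}
With a sign independent of $\gamma$, we have $\mathsf m_d(\gamma)=\gamma\pm(\lambda_d\cdot\gamma)\ff$ for all $\gamma\in\ff^\perp$. Consequently $\mathsf m_d(\sss)\equiv\sss\mp\lambda_d$ modulo $\ff$.
\end{prop}

\begin{proof}
By Proposition \ref{onto}, $\gamma$ comes from $E$. So it is represented by a cylinder over each oriented edge $\ell$ of $\Gamma$, swept out by a loop $\gamma_\ell\in\cN$, together with $2$-chains in the fibres over the vertices. For each $\alpha$ of excess $0$, choose $w_\alpha\in N$ with $\inn{a,w_\alpha}=-d_a$ for $a\in\alpha$. Put
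\[
I(\gamma)=\sum_\ell\omega(w_{\alpha'}-w_\alpha,\gamma_\ell),
\]
where the sum runs over the $A$-edges $\ell$, oriented from $(\alpha,\beta)$ to $(\alpha',\beta)$, and $w_{\alpha'}-w_\alpha$ is read in $N/\Z\beta$.

Translation by $\exp(2\pi i\tau w_\alpha)$ carries $T_\alpha(1)$ to $T_\alpha(\theta)$. Interpolating linearly between $w_\alpha$ and $w_{\alpha'}$ along the $A$-edges trivializes the bundles $E_\theta|_\Gamma$ along the loop. At $\tau=1$ we obtain a fibrewise translation of $E|_\Gamma$. It is the identity over the vertices and the $B$-edges, and it winds through $w_{\alpha'}-w_\alpha$ along each $A$-edge. It therefore sends $\gamma$ to $\gamma\pm I(\gamma)\ff$.

On $\PP_A$, the line bundle $\mathcal O(\sum d_aD_a)$ is trivialized on $U_\alpha$ by the character $y^{w_\alpha}$. Apply Proposition \ref{embed}(a) to $X^T$. The degree of this bundle on the image of $\gamma$ in $X^T$ is, up to sign, the sum over the $A$-edges of the winding numbers of $y^{w_{\alpha'}-w_\alpha}$ along the loops $\omega(\cdot,\gamma_\ell)\in\beta^\perp$. This sum is $I(\gamma)$. So $\lambda_d\cdot\gamma=\pm I(\gamma)$, which proves the first formula. The second follows because $\mathsf m_d$ is an isometry.
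\end{proof}

\section{Periods}\label{sec_periods}

Put $L'=\mu^{-1}(L^T)$, the primitive closure of the set of all $\lambda_d$. For a class $\gamma$ write $\varpi_\gamma(c)=\int_\gamma\Omega_c$.

Fix an ample class $H\in L$. The period $\varpi_\ff$ has no zero on $\cU$, since otherwise the isotropic class $\ff$ would lie in the negative definite space orthogonal to $H$, $\Omega_c$ and $\bar\Omega_c$. So we may write
\[
\Omega_c/\varpi_\ff\equiv\sss+\mathbf z(c)\pmod{\ff},\qquad\mathbf z(c)\in\Lambda\otimes\C .
\]
By Proposition \ref{monodromy}, the function $\mathbf z$ changes by $\pm\lambda_d$ along the loop $d\in\pi_1(\cU)$.

\begin{lem}\label{periods}
If $\gamma\in\Lambda$ is orthogonal to $L'$, then $\varpi_\gamma=\kappa\,\varpi_\ff$ for a constant $\kappa\in i\R$.
\end{lem}

\begin{proof}
Both periods are single valued on $\cU$ by Proposition \ref{monodromy}, so they have Laurent expansions $\sum p_kc^k$ with $k\in\Z^A$. They are invariant under the action of $\TT_N$ on the coefficients, so only exponents with $\sum k_aa=0$ occur. Put $|k|_i=\sum_{a\in A_i}k_a$. We first show that only exponents with all $|k|_i\geq0$ occur.

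Represent $\ff$ in one of the graphs of Proposition \ref{embed}. For small $t$, the Leray tube over it is homologous to a torus with $|\xi_j|=\eta$, on which $|1-F_j|<1$ for all $j$. Expanding the $1/F_j$ shows that $\varpi_\ff$ is a power series in $c$ with nonzero constant term.

The relations $\Omega_c^2=0$ and $\Omega_c\cdot\bar\Omega_c>0$ give $(\im\mathbf z)^2>0$. Also $\im\mathbf z$ is single valued and lies in $H^\perp\subset\Lambda\otimes\R$, which has signature $(1,18)$. So it stays in one component of the positive cone. For $v$ in that component, $v\cdot\im\mathbf z$ is a positive pluriharmonic function, and such $v$ span $H^\perp$.

Now restrict to the punctured disc on which the $c_a$ with $a\in A_i$ are scaled by $t_i$. A positive harmonic function on a punctured disc is $O(\log(1/|t_i|))$. So the holomorphic function $\varpi_\gamma/\varpi_\ff=\gamma\cdot\mathbf z$ has imaginary part of at most logarithmic growth, and it extends over $t_i=0$. Hence $\varpi_\gamma$ extends as well, which proves the claim about $|k|_i$.

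Choose $\kappa$ so that $\varpi_\gamma-\kappa\varpi_\ff=\sum p_kc^k$ has $p_0=0$. If we replace the constant term of $F_i$ by $c_{0,i}$, this combination of periods becomes
\[
\Pi=\sum_kp_k\,c^k\prod_ic_{0,i}^{-1-|k|_i}.
\]
Let $k$ satisfy $\sum k_aa=0$ and all $|k|_i\geq0$, and write $k=k^+-k^-$ for its positive and negative parts. Differentiating under the integral over the Leray tube gives
\[
\partial_c^{k^+}\Pi=\pm\,\partial_c^{k^-}\prod_i\partial_{c_{0,i}}^{|k|_i}\,\Pi .
\]
The coefficient of $c^{-k^-}\prod_ic_{0,i}^{-1-|k|_i}$ is $p_k\prod_a(k_a^+)!$ on the left and a multiple of $p_0$ on the right. So every $p_k$ vanishes.

Finally, complex conjugation on $X$ is an isometry of $H_2(X,\Z)$ that fixes $\sss$. By Proposition \ref{embed}(b) it fixes $\ff$ and reverses every loop $\gamma_\ell$. So it acts as $-1$ on $\ff^\perp/\Z\ff$, and hence on $\Lambda$. The form $\Omega_c$ is defined over $\R$ at this point. Thus $\varpi_\ff$ is real there and $\varpi_\gamma$ is imaginary.
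\end{proof}

\begin{lem}\label{rational}
The span $V\subset H^2(X,\C)$ of the classes $\Omega_c$, for $c$ near the base point, is monodromy invariant, is defined over $\Q$, and contains $\ff$.
\end{lem}

\begin{proof}
Consider the monodromy representation over the variety of all nondegenerate $c$. The subspace $V$ is invariant by analytic continuation. By \cite[4.1.2 and 4.2.6]{Del}, the representation is semisimple and its endomorphism algebra is a Hodge substructure of $\operatorname{End}H^2$. The circle group that defines the Hodge structure is connected, so it fixes the central idempotents of this algebra. Hence, at every $c$, each isotypic component is compatible with the Hodge decomposition.

Choose $d$ with $\sum d_aD_a$ ample. Then $\lambda_d^2>0$, and by Proposition \ref{monodromy} the operator $(\mathsf m_d-1)^2$ has rank one and image $\C\ff$. So it is nonzero on exactly one irreducible summand $V'$, which has multiplicity one. This summand contains $\ff$, and it is defined over $\Q$ because it is unique. Since $\ff$ has a nonzero component of type $(2,0)$, we get $\Omega_c\in V'$. So $V\subset V'$, and $V=V'$ by irreducibility.
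\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rational}, $V^\perp=P\otimes\C$. Let $\gamma\in\Lambda$ be orthogonal to $L'$. By Lemma \ref{periods}, $V^\perp$ contains $\gamma-\kappa\ff$. It also contains the complex conjugate $\gamma+\kappa\ff$, so $\gamma\in P$. Therefore $V\subset(U\oplus L')\otimes\C$.

Conversely, $V$ contains $\ff$. It contains $(\mathsf m_d-1)\Omega_c$, which is a nonzero multiple of $\lambda_d$ modulo $\ff$, so it contains $L'$. It also contains $\Omega_c$, in which $\sss$ has a nonzero coefficient. Hence $V=(U\oplus L')\otimes\C$. This says that $P\subset\Lambda$ and $\mu(P)=(L^T)^\perp$. Exchanging $A$ and $B$ gives $P^T=\mu(L)^\perp$, which is equivalent to the second identity because $L$ is primitive.

The function $\mathbf z$ now defines a holomorphic map $\cU\to(L'\otimes\C)/L'$, whose image on fundamental groups has finite index. The pullback of the invariant holomorphic volume form therefore has a nonzero period, so the map is a submersion at some point. Since $\mathbf z\in L'\otimes\C$ is a coordinate on the period domain of $U\oplus L'$, the last assertion follows.
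\end{proof}

\section{Examples}\label{examples}

We first locate the polarizations of \cite{ABS,CLPS,CP,BCP} among ours. Let $W=x_1^n+f(x_2,x_3,x_4)$ and $G$ be as in Section \ref{sec_BHCR}, and enlarge the associated pair to a nef pair. The elements of $A\cup\{0\}$ are then $G$-invariant monomials of the same degree as $W$. Over a small ball around $W$ in the space of their coefficients, the hypersurfaces are quasismooth, and their quotients by $G$ have a simultaneous minimal resolution on which $\sigma_n$ acts. We identify $H^2(X_{W,G},\Z)$ with $H^2(X,\Z)$ by parallel transport through this ball, and likewise for the transpose.

\begin{prop}\label{cyclic}
We have $L\subset S(\sigma_n)\subset P$ and $S(\sigma_n^T)=\mu(S(\sigma_n))^\perp$.
\end{prop}

\begin{proof}
Let $a_1\in A$ and $b_1\in B$ correspond to the monomial $x_1^n$ and the variable $x_1$. On $\TT_N$, the map $\sigma_n$ is translation by $b_1\otimes\zeta_n$. It preserves every $D_b$, so $L\subset S(\sigma_n)$. The quotient $Y_W/\sigma_n$ is a weighted projective plane. So $S(\sigma_n)$ lies in the rational span of the hyperplane class and the exceptional curves. These stay algebraic over the ball, so $S(\sigma_n)\subset P$.

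We use the known description of $P\otimes\Q$ for hypersurfaces \cite[Section 3]{Ro}. Let $\Phi$ and $\Phi^*$ be dual edges of $\conv(A)$ and $\conv(B)$, of lattice lengths $l$ and $l^*$. For $b$ interior to $\Phi^*$, the components of $D_b\cap X$ correspond to the $l$ roots of the part of the equation supported on $\Phi$. Let $Q_\Phi$ be spanned by the differences of two components with the same $b$. Then
\[
P\otimes\Q=(L\otimes\Q)\oplus\bigoplus_\Phi Q_\Phi,\qquad\dim Q_\Phi=(l-1)(l^*-1).
\]
Define $Q_\Phi^T\subset P^T\otimes\Q$ by exchanging the roles of $\Phi$ and $\Phi^*$.

We claim that $\mu(Q_\Phi)$ is orthogonal to $Q_\Psi^T$ for $\Phi\neq\Psi$. For small $\varepsilon$, each of the above components meets $O_b$ in a translate of the subtorus $\{x^{a-a'}=1\}$, where $a,a'$ are consecutive lattice points of $\Phi$. This translate lies over a line close to the $1$-cell $C(\{a,a'\},\{b\})$. So the component meets a cycle $\gamma$ of $E$ with multiplicity $\pm\inn{a-a',\gamma_\ell}$, where $\ell$ is the edge of $\Gamma$ dual to this cell.

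The cell joins two nodes, and at both of them the vanishing cycle spans the kernel of $a-a'$. The vanishing cycles sweep out a sphere in $\bar E$ over the closed cell, with the same intersection numbers. By Proposition \ref{onto}, this sphere represents the component in $\Lambda$, up to sign. The same holds for $X^T$. If the closed cells for $Q_\Phi$ and $Q^T_\Psi$ met, they would share a node $C(\alpha,\beta)$ with $\alpha\subset\Phi$ and $\beta\subset\Psi^*$, which forces $\Phi=\Psi$. So the spheres are disjoint, and the claim follows.

Next suppose that $Q_\Phi\neq0$. Regard the part $W_\Phi$ of $W$ supported on $\Phi$ as a binary form of degree $l$. It is nonzero and has simple roots. Otherwise a loop in the ball would exchange two roots and act nontrivially on $Q_\Phi$, whereas the ball has no monodromy. So $W$ has either two monomials on $\Phi$ or one in its interior. The affine function $e(\cdot,b_1)$ is nonnegative on $\Phi$ and vanishes at every monomial of $W$ except $a_1$. There are two cases.
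\begin{itemize}
\item If $a_1\notin\Phi$, this function vanishes on $\Phi$, so $b_1\in\Phi^*$. Then $\sigma_n$ fixes each root and acts trivially on $Q_\Phi$.
\item If $a_1\in\Phi$, then $b_1\notin\Phi^*$. As $a_1$ is a vertex of $\conv(A)$, the form $W_\Phi$ is the sum of $x_1^n$ and a monomial free of $x_1$ at the other end of $\Phi$. So $\sigma_n$ permutes the roots transitively and has no invariants in $Q_\Phi$.
\end{itemize}
The same reasoning applies to $W^T$. Therefore
\[
S(\sigma_n)\otimes\Q=(L\otimes\Q)\oplus\bigoplus_{a_1\notin\Phi}Q_\Phi,\qquad
S(\sigma_n^T)\otimes\Q=(L^T\otimes\Q)\oplus\bigoplus_{a_1\in\Phi}Q_\Phi^T .
\]
These spaces are orthogonal under $\mu$, by the claim and Theorem \ref{main}. Their dimensions add up to $\rk P+\rk L^T=20$. Both invariant lattices are primitive, so the result follows.
\end{proof}

\begin{ex}\label{ex_fail}
Proposition \ref{cyclic} has no direct analogue for two equations. Let $B_1$ and $B_2$ be the rays of $\PP^4$ belonging to $x_0,x_1,x_2$ and to $x_3,x_4$. Consider a general surface
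\[
x_0^3+f_3(x_1,\dots,x_4)=f_2(x_1,\dots,x_4)=0,
\]
where $f_k$ has degree $k$. Its quotient by $\sigma_3:x_0\mapsto\zeta_3x_0$ is a smooth quadric, so $S(\sigma_3)$ has rank $2$.

The transposed system lives on the torus $y_0\cdots y_4=1$, and the transposed automorphism $\sigma_3^T$ multiplies $y_0,y_1,y_2$ by $\zeta_3^{-1}$. It acts on the surface
\[
y_0+y_1+y_2=0,\qquad y_3+y_4=1 .
\]
With $w=1/y_0$, $u=-y_1/y_0$ and $v=y_3$, this is $w^3=u(u-1)v(v-1)$, a triple cover of $\PP^1\times\PP^1$ with nine $A_2$ singularities. The automorphism preserves all $18$ exceptional curves, so $S(\sigma_3^T)$ has rank $20$. The two invariant lattices cannot be mirror. Theorem \ref{main} does apply, with $K=L=\inn6$ and $K^\vee=U\oplus E_8^2\oplus\inn{-6}$.
\end{ex}

\begin{ex}
The primitive closure in Theorem \ref{thm1} is needed. Take the complete intersection of bidegrees $(2,0)$ and $(1,3)$ in $\PP^2\times\PP^2$. The first equation defines a conic, so $X$ is a surface of bidegree $(2,3)$ in $\PP^1\times\PP^2$. The toric divisors of $\PP^2\times\PP^2$ span a sublattice of index two in $L$. By Theorem \ref{thm1}, the very general member of the transposed family has transcendental lattice
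\[
U\oplus L=U\oplus\begin{pmatrix}0&3\\3&2\end{pmatrix}.
\]
\end{ex}

\begin{ex}\label{ex_r3}
The second assertion of Lemma \ref{extend} fails for $r=3$. Let $a_1,\dots,a_6$ be the rays of $\PP(1,1,1,1,1,2)$, split into three consecutive pairs. Let $B$ be as large as possible, so that it records all monomials of degrees $2$, $2$ and $3$. Write $m\in M$ as $\sum\nu_ka_k$ with $\min\nu_k=0$.

If $\nu_k=0$ for some $k\leq5$, the coefficients are integers, and $\psi(m)=\sum\nu_k$ by \eqref{psi}. Otherwise $\nu_1,\dots,\nu_5\geq\frac12$, and $\psi(m)=\sum\nu_k-\min_{k\leq5}\nu_k\geq2$. So the pair is maximal. It is not nef, since $\mathcal O(3)$ is not Cartier. This does not contradict the conclusion of Theorem \ref{thm2}; it only shows that our proof does not reach every transposed pair with $r\geq3$.
\end{ex}

\end{document}
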